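\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Entry Fees in Present-Biased Planning:\\
A Short Proof for the Prices of Uncertainty and Variability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People who overvalue the present often start projects that they do not finish.
Penalty fees can prevent this, even if a person's present bias is only known to lie in a set $B \subset (0,1]$.
Albers and Kraft~\cite{AK3} proved that this lack of information raises the necessary reward by a factor of at most $2$ if the bias is fixed, and at most $1 + \tau$ if it varies over time, where $\tau = \max B/\min B$.
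We derive both bounds from one short argument.
The project is cut into legs, and each leg gets an entry fee proportional to its total cost.
The analysis then consists of a scaling identity and two lines of inequalities.
It also yields the sharper factors $2 - \min B$ and $1 + \tau - \max B$, of which the second is best possible whenever $1 \in B$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Signing up for a difficult task is easy as long as the work lies in the future.
Once the work is due, the same task may no longer seem worth the trouble.
Behavioral economics attributes such changes of mind to a {\em present bias}: all future costs and rewards are scaled down by a factor $\beta \in (0,1]$.
How can we keep a person from choosing a task she will abandon if we do not know her $\beta$?
A small example suggests an answer.

Carol and Dan want to earn a certificate worth $15$.
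They can hand in eleven worksheets at an effort of $1$ each, or they can register for an exam, which is free, and sit it later at an effort of $4$, see Figure~\ref{fig:ex}.
Carol's present bias is $1/5$ and Dan's is $4/5$.
Both of them register.
On the day of the exam, however, Carol weighs an effort of $4$ against a perceived reward of $3$ and gives up.

Now suppose that registering costs as much as the exam itself.
Carol compares $4 + 4/5$ for the exam with $1 + 10/5 = 3$ for the worksheets, and she completes the worksheets.
Dan still chooses the exam and sits it.
To see that nobody gives up on the day of the exam, we need no calculation and no knowledge of $\beta$.
Whoever gets there has already accepted an immediate cost of $4$ once, at a time when more work lay ahead.
In this work we apply the same rule to every part of an arbitrary project.

\begin{figure}[t]
	\centering
	\begin{tikzpicture}[scale=0.875, nst/.style={draw,circle,fill=black,minimum size=4pt,inner sep=0pt}, est/.style={draw,>=latex,->}]
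		\node[nst] (s) at (0,0) [label=left:{\small $s$}] {};
		\node[nst] (a) at (2.5,0) [label=below:{\small $v_1$}] {};
		\node (m) at (5,0) {$\dots$};
		\node[nst] (z) at (7.5,0) [label=below:{\small $v_{10}$}] {};
		\node[nst] (t) at (10,0) [label=right:{\small $t$}] {};
		\node[nst] (x) at (5,1.2) [label=above:{\small registered}] {};
		\path (s) edge[est] node[below] {\small $1$} (a)
		(a) edge[est] node[below] {\small $1$} (m)
		(m) edge[est] node[below] {\small $1$} (z)
		(z) edge[est] node[below] {\small $1$} (t)
		(s) edge[est] node[above] {\small $0$} (x)
		(x) edge[est] node[above] {\small $4$} (t);
	\end{tikzpicture}
	\caption{Carol and Dan's two ways to the certificate}\label{fig:ex}
\end{figure}

\subsection{Related Work}

The notion of present bias used here goes back to Akerlof~\cite{A} and is a special case of quasi-hyperbolic discounting~\cite{L}.
Kleinberg and Oren~\cite{KO} turned it into a planning problem on graphs and asked how a person can be led to her goal by deleting edges.
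The complexity of such interventions is studied in~\cite{AK,FS,BDIS}, among others.
Gravin et al.~\cite{GILP} let the bias change at random from step to step.

Albers and Kraft brought penalty fees to the graphical model and gave a $2$-approximation of the least sufficient reward for a known bias~\cite{AK2}.
Building on that algorithm, they bounded the {\em price of uncertainty} by $2$ and the {\em price of variability} by $1+\tau$, see~\cite[Theorems~1 and~2, Corollary~5]{AK3}.
These two bounds are the result we reprove, and we know of no later simplification.

Their construction selects a minmax path $P$ and a tree of cheapest paths, and it blocks all other edges.
Wherever the tree leaves the nodes of $P$, it charges the cost of the most expensive edge before the tree returns to $P$.
The analysis has two parts.
A charging argument over the intersections of a cheapest path with $P$ bounds the fees that accumulate.
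A comparison of the paths that the agent plans at two different nodes shows that she does not quit outside of $P$.
The fees are then multiplied by $\tau$, and the analysis is adapted to a variable bias.

\subsection{Incentive Design with Entry Fees}

We keep several ideas from~\cite{AK2,AK3}: a reference path $P$ for the most biased agent, the restriction to cheapest paths outside of $P$, a fee at the point of departure, and the factor $\tau$ for a variable bias.
What we change is the rule for the fees.
We call every way from one node of $P$ to the next one visited a {\em leg}, and we charge each leg a fixed multiple of its {\em total} cost on entry.
The edges of $P$ are legs like any other.

This rule disposes of both parts of the earlier analysis.
Seen from $P$, the fees merely multiply the cost of every path to the goal by the same number, so no charging argument is needed.
Within a leg, the fee already paid covers all the remaining work at once, so we need not follow the agent's plans.
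Section~\ref{sec:bounds} treats fixed and variable biases together and uses no earlier result.
Section~\ref{sec:tight}, which is not needed for the upper bounds, shows that our factor for a variable bias is exact if $1 \in B$.

\section{The Model}
\label{sec:model}

A {\em task graph} is a finite directed acyclic graph $G = (V,E)$ with edge costs $c(e) \geq 0$, a start $s$ and a goal $t \neq s$, such that every node lies on a path from $s$ to $t$.
We write $d(v)$ for the cost of a cheapest path from $v$ to $t$.
A reward $r \geq 0$ waits at $t$.

An agent starts at $s$ and has a present bias $\beta(v) \in (0,1]$ at each node $v$.
Her bias is {\em fixed} if the function $\beta$ is constant.
At $v \neq t$ she picks an edge $(v,w)$ of least {\em perceived cost} $c(v,w) + \beta(v)d(w)$.
She traverses it if this cost is at most $\beta(v) r$ and quits otherwise.
It is convenient to divide by $\beta(v)$ and to call
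\[q(v) = \min\Bigl\{\frac{c(v,w)}{\beta(v)} + d(w) \Bigm| (v,w) \in E\Bigr\}\]
her {\em demand} at $v$.
Thus she moves on if and only if $q(v) \leq r$, and she does so along an edge that attains the minimum.

\subsection{Cost Configurations}

A {\em cost configuration} $\tilde{c}$ adds a fee $\tilde{c}(e) \geq 0$ to the cost of each edge $e$.
The resulting distances and demands are denoted by $d_{\tilde{c}}$ and $q_{\tilde{c}}$.
We call $\tilde{c}$ {\em motivating} for $\beta$ and $r$ if, under the new costs, the agent reaches $t$ however she breaks ties.

As observed in~\cite{AK2}, fees can simulate the deletion of edges.
Suppose that every node can still reach $t$ after the deletion.
Charge each deleted edge more than all remaining edges cost together, fees included.
Such an edge lies on no cheapest path to $t$ and never has least perceived cost, so the agent acts as if it were absent.

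\subsection{The Prices of Uncertainty and Variability}

Let $B \subset (0,1]$ be a {\em present bias set}, i.e., a set with a least element $b$ and a greatest element, and let $\tau = \max B/b$.
By $r(G,B)$ we denote the infimum of the rewards for which a single cost configuration is motivating for every fixed bias in $B$.
If it has to be motivating for every function $\beta \colon V \to B$, we write $r(G,B^V)$.

\begin{definition}[\cite{AK3}]
	The price of uncertainty and the price of variability are the ratios of $r(G,B)$ and of $r(G,B^V)$, respectively, to $\sup\{r(G,\{\beta\}) \mid \beta \in B\}$.
\end{definition}

\section{Uncertain and Variable Present Bias}
\label{sec:bounds}

\subsection{Entry Fees}

Fix a path $P$ from $s$ to $t$ and a rate $\lambda \geq 0$.
At each node outside of $P$ we keep only one outgoing edge, namely the first edge of a cheapest path to $t$.
This leaves $d$ unchanged.
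A {\em leg} is a path of the remaining graph that joins two distinct nodes of $P$ and has no inner node on $P$.
There is no choice outside of $P$, and $t$ lies on $P$, so every edge that starts on $P$ is the first edge of exactly one leg.
On this edge we charge $\lambda$ times the cost of the leg.

\begin{algorithm}[ht]
	\caption{\sc EntryFees}\label{alg:fees}
	\KwIn{Task graph $G$, path $P$ from $s$ to $t$, rate $\lambda$}
	\lForEach{node outside of $P$}{delete all outgoing edges but one that starts a cheapest path to $t$}
	\lForEach{leg $Q$}{charge a fee of $\lambda \sum_{e \in Q} c(e)$ on the first edge of $Q$}
\end{algorithm}

\begin{proposition}\label{prop:fees}
	Assume that
	\begin{equation}\label{eq:path}
		c(v,w)/b + d(w) \leq R \qquad \text{for all edges $(v,w)$ of $P$.}
	\end{equation}
	Then the cost configuration $\tilde{c}$ of {\sc EntryFees} is motivating for the reward $(1+\lambda)R$ and every $\beta \colon V \to [b,1]$ such that $\beta(v) \leq \lambda\beta(x)$ for all nodes $v$ and $x$.
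\end{proposition}

\begin{proof}
	Every path from a node of $P$ to $t$ is a sequence of legs, and the fees multiply the cost of each leg by $1 + \lambda$.
	Hence $d_{\tilde{c}} = (1+\lambda)d$ on $P$.

	Let the agent stand at a node $v \neq t$ of $P$.
	The next edge $(v,w)$ of $P$ is a leg by itself, so
	\begin{equation}\label{eq:start}
		q_{\tilde{c}}(v) \leq (1+\lambda)\Bigl(\frac{c(v,w)}{\beta(v)} + d(w)\Bigr) \leq (1+\lambda)R.
	\end{equation}
	She therefore enters some leg.
	Let $L$ be its original cost and $u$ its last node.
	At every inner node $x$ of this leg,
	\begin{equation}\label{eq:leg}
		q_{\tilde{c}}(x) \;\leq\; \frac{L}{\beta(x)} + d_{\tilde{c}}(u) \;\leq\; \frac{\lambda L}{\beta(v)} + L + d_{\tilde{c}}(u) \;\leq\; q_{\tilde{c}}(v).
	\end{equation}
	The first inequality holds because the rest of the leg carries no fee and costs at most $L$, and her demand weights this cost by at most $1/\beta(x)$.
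	The second follows from $\beta(v) \leq \lambda\beta(x)$.
	The third holds because $q_{\tilde{c}}(v)$ is attained by the edge she took, which carries the fee $\lambda L$ and commits her to the whole leg.
	So she reaches $u$, a later node of $P$.
	Starting from $s$, she arrives at $t$ leg by leg.
\end{proof}

\subsection{Bounding Both Prices}

A suitable path $P$ is supplied by the most biased agent herself.

\begin{theorem}[Albers and Kraft~\cite{AK3}]\label{thm:main}
	For every task graph $G$ and present bias set $B$,
	\[r(G,B) \leq 2\,r(G,\{b\}) \qquad\text{and}\qquad r(G,B^V) \leq (1+\tau)\,r(G,\{b\}).\]
	In particular, the prices of uncertainty and variability are at most $2$ and $1+\tau$ respectively.
\end{theorem}

\begin{proof}
	Let $R$ be any reward for which some cost configuration motivates the agent of fixed bias $b$, and let $P$ be a path she takes.
	Then \eqref{eq:path} holds with these fees included, and all the more without them.
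	Apply Proposition~\ref{prop:fees} to the original graph, with $\lambda = 1$ for fixed biases and with $\lambda = \tau$ for variable ones, and take the infimum over $R$.
\end{proof}

This completes the proof of the main result.
Note that we have not used the summand $L$ in the third expression of \eqref{eq:leg}.
Using it improves both constants.

\begin{corollary}\label{cor:sharp}
	The factors in Theorem~\ref{thm:main} can be lowered to $2 - \min B$ and $1 + \tau - \max B$.
\end{corollary}

\begin{proof}
	The assumption $\beta(v) \leq \lambda\beta(x)$ served only for the middle inequality of \eqref{eq:leg}.
	Since $1/\beta(x) \leq (1-b)/\beta(x) + 1$, the weaker assumption $(1-b)\beta(v) \leq \lambda\beta(x)$ suffices.
	We may thus take $\lambda = 1 - b$ for fixed biases and $\lambda = (1-b)\tau = \tau - \max B$ for variable ones.
\end{proof}

\subsection{Computational Considerations}

To obtain an efficient algorithm we choose $P$ as in~\cite{AK3}, namely so that \eqref{eq:path} holds with the least possible $R$.
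This is a bottleneck path problem for the edge weights $c(v,w)/b + d(w)$, which one pass in reverse topological order solves.
By the proof of Theorem~\ref{thm:main}, the resulting value satisfies $R \leq r(G,\{b\}) \leq r(G,B) \leq r(G,B^V)$.
Running {\sc EntryFees} on this path with the rates of Corollary~\ref{cor:sharp} gives the following.

\begin{corollary}
	The values $r(G,B)$ and $r(G,B^V)$ can be approximated in polynomial time within factors of $2 - \min B$ and $1 + \tau - \max B$ respectively, along with cost configurations that are motivating for the computed rewards.
\end{corollary}

\section{Occasionally Unbiased Agents}
\label{sec:tight}

Following~\cite{AK3}, we call an agent {\em occasionally unbiased} if her bias varies in a set $B$ that contains $1$.
For such sets Corollary~\ref{cor:sharp} bounds the price of variability by $\tau = 1/b$, whereas the lower bound of~\cite[Proposition~5]{AK3} is asymptotically $\tau/2$.
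We close this gap by choosing different costs in the type of graph used there and in~\cite[Theorem~1]{AK2}.

\begin{proposition}
	If $1 \in B$, then the supremum of the price of variability over all task graphs is $\tau$.
\end{proposition}

\begin{proof}
	Let $0 < \varepsilon < 1$.
	Take a {\em main path} from $s$ to $t$ whose edges cost $\varepsilon^2/2$ each and at least $\tau$ in total.
	Join each of its nodes other than $t$ to a new node $w$ by an edge of cost $\varepsilon$, and add an edge $(w,t)$ of cost $1$.
	All distances to $t$ are at most $1 + \varepsilon$.

	First consider a fixed bias $\beta \in B$.
	If $\beta \leq 1 - \varepsilon$, then $\varepsilon^2/2 + \beta(1+\varepsilon) < \varepsilon + \beta$.
	Hence the agent stays on the main path, and her demand is at most $1 + \varepsilon/b$.
	If $\beta > 1 - \varepsilon$, we delete the first edge of the main path, and she walks along $s,w,t$ with a demand of at most $1/(1-\varepsilon)$.

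	Next let $\beta(w) = b$ and $\beta(v) = 1$ for all $v \neq w$, and take any cost configuration that motivates this agent.
	If she visits $w$, her demand there is at least $1/b = \tau$.
	Otherwise she follows the main path and is unbiased throughout.
	The main path is then a cheapest path under the new costs, so her demand at $s$ is at least $\tau$.
	The price of variability is therefore at least $\tau/\max\{1 + \varepsilon/b,\, 1/(1-\varepsilon)\}$, which tends to $\tau$ as $\varepsilon \to 0$.
\end{proof}

\end{document}
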